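\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Global solutions of the kinetic equation\\
for rolling molecules with Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kinetic equation of Holm, Putkaradze and Tronci for rolling balls
that carry off-centre point charges and interact through the three-dimensional
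Coulomb or Newton force. For every ball we prove that the equation has a unique
maximal solution, and we derive it from the $N$-ball dynamics with a vanishing
cut-off. If the ball is balanced or axisymmetric, solutions exist for all times,
for arbitrarily large data, and they conserve an entropy. For other balls we bound
the lifespan from below by a negative power of the asymmetry. The global result
holds for a class of nonholonomic molecules with an invariant measure and three or
four admissible velocities. The invariant measure cannot be dispensed with in this
class: we exhibit an arbitrarily weak, energy-conserving nonholonomic coupling
under which every spherically symmetric gravitating gas of negative energy blows
up in finite time.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A ball that rolls without slipping conserves its energy, but its motion is not
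Hamiltonian and need not preserve any volume in phase space \cite{Bloch}.
Ensembles of such balls were proposed in \cite{KiPu} as a model of molecular
monolayers. Holm, Putkaradze and Tronci \cite{HPT} then obtained a collisionless
kinetic equation for them from a constrained variational principle. Their central
result is that a probability density concentrated on the rolling constraint stays
concentrated there at all later times. The argument presupposes that the
self-consistent flow exists. The existence of solutions and the limit of many
particles are not treated in \cite{HPT}, and the definition of entropy is left
open.

Later work has clarified neighbouring questions. Fedorov, Garc\'ia-Naranjo and
Marrero \cite{FGM} proved that the reduced equations of a single ball have a smooth
invariant measure exactly when the ball is balanced or axisymmetric. Plunder and
Simeon \cite{PS} proved a mean-field limit for particles tied to a macroscopic body
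by full-rank constraints. Nonholonomic systems in a heat bath are studied in
\cite{JBR}, and a continuum of Chaplygin sleighs in \cite{Napoli}. We know of no
existence theorem for a nonholonomic kinetic equation with a singular interaction.

For unconstrained point charges in $\RR^3$, global regularity is the theorem of
Pfaffelmoser \cite{Pf} and Lions--Perthame \cite{LP}. Schaeffer \cite{Sch}
simplified the trajectory method of \cite{Pf}, which has been extended to the torus
\cite{BR} and to convex domains \cite{HV}. The repulsive problem in four dimensions
is treated in the recent preprint \cite{Kat}, and a one-dimensional model of
diatomic molecules in \cite{CY}. Three features separate rolling molecules from
point charges. First, inertial forces accelerate a charge on a ball of speed $P$ at
the rate $P^2$, which exceeds the available bounds on the electric field. Second,
at a given configuration the charge can move only in a plane, so knowing its
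velocity does not localize the angular velocity. Third, the flow may compress
phase space at a rate proportional to $P$.

Our results concern three topics.

The first and main topic is \emph{existence for all times}
(Theorem~\ref{thm:main} and Corollary~\ref{cor:ball}). For balanced or
axisymmetric balls, any bounded and compactly supported initial density has a
unique global solution, whose speeds grow at most like $t^2\log^2t$. There is no
condition of size or symmetry on the data, and the force may be attractive or
repulsive. For a ball with asymmetry $\eps_0$, the solution lives at least for a
time of order $\eps_0^{-1/3}|\log\eps_0|^{-2/3}$. From \cite{Pf,Sch} we take the
idea of integrating the force in time along close encounters. The new step,
Proposition~\ref{prop:work}, estimates the \emph{work} done by each dyadic class of
molecules on a time scale adapted to that class. This compensates for both the
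curved trajectories and the missing direction of motion.

The second topic is the \emph{derivation from $N$ molecules}
(Theorem~\ref{thm:mf}). It holds for every ball, on the whole interval of
existence, with a cut-off $N^{-\tau}$, $\tau<1/3$. Here we adapt the method of
Lazarovici and Pickl \cite{LaPi}, which turns out not to need an invariant measure.
Stronger results are now available for unconstrained particles
\cite{DJ,Coul}, and we claim no improvement in that setting.

The third topic is the \emph{role of the invariant measure}
(Theorem~\ref{thm:blow}). We give a nonholonomic molecule that meets all the
hypotheses of the global theorem except the preservation of volume, and whose
kinetic equation blows up. It differs from the gravitational Vlasov--Poisson system
by a coupling that may be arbitrarily weak. This molecule is not a ball. Whether
balls that are both unbalanced and asymmetric can blow up is not decided here.

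\section{Charged rolling molecules}

\subsection{Dynamics of one ball}\label{sec:ball}

Consider a ball of radius $r$ and mass $m$, with positive definite central inertia
tensor $J$. In the body frame its centre of mass is at $\chi_0$, with $|\chi_0|<r$.
It carries charges $e_1,\dots,e_n\in\RR$ at points $\chi_\alpha$ satisfying
\[
0<|\chi_\alpha|<r,\qquad \alpha=1,\dots,n .
\]
One charge at the centre of mass of an unbalanced ball is the arrangement in
\cite{HPT}. Dipoles are also allowed.

Let $x\in\RR^2\subset\RR^3$ be the contact point, $R\in SO(3)$ the orientation and
$\hat z$ the vertical unit vector. The body angular velocity $\Omega$ is defined by
$\dot R=R\widehat\Omega$, where $\widehat\Omega w=\Omega\times w$. Put
$\gamma=R^T\hat z$ and $\sigma_\alpha=r\gamma+\chi_\alpha$ for $0\le\alpha\le n$.
The rolling constraint and the positions and velocities of the charges are
\begin{equation}\label{roll}
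\dot x=rR(\Omega\times\gamma),\qquad
X_\alpha=x+r\hat z+R\chi_\alpha,\qquad
V_\alpha=R(\Omega\times\sigma_\alpha).
\end{equation}
The angular momentum about the contact point is $M=\KK\Omega$, where
\[
\KK=J+m\big(|\sigma_0|^2\,\mathrm{Id}-\sigma_0\sigma_0^T\big).
\]
In a smooth external potential $U(R)$, such as gravity, and an electric field $E$,
the Lagrange--d'Alembert equations are \cite{BM}
\begin{equation}\label{ball}
\dot M=M\times\Omega+m(\sigma_0\cdot\dot\sigma_0)\,\Omega+\mathcal T,
\qquad \dot\gamma=\gamma\times\Omega .
\end{equation}
The torque $\mathcal T$ is determined by its power,
$\mathcal T\cdot\Omega=-\dot U+\sum_\alpha e_\alpha V_\alpha\cdot E(X_\alpha)$ for
all $\Omega$.\footnote{Some signs printed in \cite{HPT} differ from the standard
form \eqref{ball}, which we use. In particular, the spatial version of $\KK$ is
$j-m\widehat\sigma\widehat\sigma$.}

We take $\xi=\KK^{1/2}\Omega$ as velocity variable, so the kinetic energy is
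$|\xi|^2/2$. Fix $\lambda>0$, let $\de R$ be the Haar probability measure, and set
\begin{equation}\label{measure}
\de z=D^{1/2}\,\de x\,\de R\,\de\xi,\qquad D=\lambda+m|\sigma_0|^2 .
\end{equation}

\begin{proposition}[Compression rate]\label{prop:div}
For any $U$ and $E$, the divergence of the vector field \eqref{roll},
\eqref{ball} with respect to $\de z$ is
\begin{equation}\label{div}
\frac{mr}{D}\;\Omega\cdot\KK^{-1}(J-\lambda)(\chi_0\times\gamma).
\end{equation}
\end{proposition}

The calculation is given in Appendix~\ref{app}. We measure the asymmetry of the
ball by
\[
\eps_0=|\chi_0|\;\big\|(J-\lambda)|_{\chi_0^\perp}\big\| .
\]
It vanishes if the ball is \emph{balanced}, meaning $\chi_0=0$. It also vanishes if
the ball is \emph{axisymmetric} about $\chi_0$ and $\lambda$ is its equatorial
moment of inertia. In these cases \eqref{measure} is the classical invariant
measure \cite{BM,FGM}. The charges need not share the symmetry of the mass
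distribution.

\subsection{A class of nonholonomic molecules}\label{sec:class}

Only a few properties of the ball will be used. Let $\Sigma$ be a closed manifold,
possibly a point, embedded in a Euclidean space. Let $d\in\{2,3\}$ and
$\RR^d\subset\RR^3$. A configuration is $q=(x,R)\in\RR^d\times\Sigma$, and $\de q$
is the product of $\de x$ and a smooth positive measure on $\Sigma$. A state is
$z=(q,\xi)$ with $\xi\in\RR^k$, and $\de z=\de q\,\de\xi$. The charges are at points
$X_\alpha(q)\in\RR^3$, where $X_\alpha(q)-x$ is a smooth function of $R$. The
equations of motion are
\begin{equation}\label{char}
\begin{aligned}
\dot q&=\Lambda(R)\xi,\\
\dot\xi&=\Gamma(R)(\xi,\xi)-\Lambda(R)^T\de U(R)
+\sum_\alpha e_\alpha B_\alpha(R)^TE(t,X_\alpha(q)).
\end{aligned}
\end{equation}
Here $\Lambda$ is linear and $\Gamma$ is quadratic in $\xi$, both are smooth in
$R$, and $B_\alpha=\de X_\alpha\circ\Lambda$. Thus the charges have velocities
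$V_\alpha=B_\alpha\xi$. This is the form of the Lagrange--d'Alembert equations in
orthonormal quasi-velocities. We assume:
\begin{itemize}
\item[(A1)] $k\in\{3,4\}$ and $\xi\cdot\Gamma(R)(\xi,\xi)=0$;
\item[(A2)] each $B_\alpha(R)$ has rank at least two;
\item[(A3)] the image of $\de q$ under each $X_\alpha$ has a bounded density on
$\RR^3$.
\end{itemize}
By (A1),
\begin{equation}\label{power}
\frac{\de}{\de t}\Big(\frac{|\xi|^2}2+U\Big)
=\sum_\alpha e_\alpha V_\alpha\cdot E(t,X_\alpha).
\end{equation}
The force terms in \eqref{char} do not depend on $\xi$. The divergence with respect
to $\de z$ therefore has the form $\theta(R)\cdot\xi$, whatever $E$ is. We write
\[
\eps=\max_\Sigma|\theta| ,
\]
so that $\eps=0$ means that $\de z$ is an invariant measure.

\begin{lemma}[The ball belongs to the class]\label{lem:ball}
The ball satisfies {\rm(A1)--(A3)} with $k=3$, and $\eps\le C\eps_0$.
\end{lemma}

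\begin{proof}
In the variable $\xi=\KK^{-1/2}M$ the torque-free part of \eqref{ball} is
quadratic. It conserves $|\xi|^2$, which is (A1). Since $|\chi_\alpha|<r$, the
vector $\sigma_\alpha$ never vanishes, so $\Omega\mapsto\Omega\times\sigma_\alpha$
has rank two. Under $\de R$, the height $r+\gamma\cdot\chi_\alpha$ is uniformly
distributed on an interval of length $2|\chi_\alpha|$, by Archimedes' theorem.
Hence $X_\alpha$ maps $\de x\,\de R$ to $(2|\chi_\alpha|)^{-1}$ times Lebesgue
measure on a slab. This gives (A3). The last claim follows from \eqref{div}.
\end{proof}

\subsection{The kinetic equation}

Let $G(X)=1/|X|$. For $0<\eta\le1/3$, let $G_\eta$ be its convolution with the
$\eta$-rescaling of a fixed radial mollifier supported in the unit ball, and put
$G_0=G$. Then
\begin{equation}\label{kernel}
G_\eta=G\ \text{ for }|X|\ge\eta,\qquad
|\nabla^jG_\eta(X)|\le C(|X|+\eta)^{-1-j},\quad j=0,1,2 .
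\end{equation}
Denote the right-hand side of \eqref{char} by $\mathbf X_E$. The kinetic equation
for a probability density $f(t,z)$ is
\begin{framed}
\begin{equation}\label{VP}
\begin{gathered}
\partial_tf+\operatorname{div}_z(f\,\mathbf X_E)=0,\qquad
E=-\varsigma\,\nabla G_\eta*\varrho,\\
\varrho=\sum_\beta e_\beta\varrho_\beta,\qquad
\varrho_\beta\,\de X=(X_\beta)_*(f\,\de z).
\end{gathered}
\end{equation}
\end{framed}
\noindent
The sign $\varsigma$ is $+1$ for electrostatics and $-1$ for gravitation. Our
interest is in $\eta=0$, and the case $\eta>0$ serves as an approximation. For the
ball, \eqref{VP} is the equation of \cite{HPT} with a Coulomb potential, written in
body variables. The image of $f\,\de z$ under $z\mapsto(q,\dot q)$ is the singular
density of \cite{HPT}, concentrated on the constraint.

The following form of a standard estimate controls the field.

\begin{lemma}[Comparison of fields]\label{lem:field}
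Let $Y,Y'$ be random points of $\RR^3$ with densities bounded by $C_0$. Suppose
that $|Y-Y'|\le\delta$ almost surely, $|X-X'|\le\delta$ and
$0\le\eta_1,\eta_2\le\eta$. Then, with $h=2\delta+\eta>0$,
\[
\mathbb E\,\big|\nabla G_{\eta_1}(X-Y)-\nabla G_{\eta_2}(X'-Y')\big|
\le Ch\big(1+\log_+(1/h)\big),
\]
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Put $y=X-Y$ and $y'=X'-Y'$. If $|y|\ge3h$, both kernels equal $\nabla G$ and the
difference is at most $Ch|y|^{-3}$. Integration gives the stated bound. If
$|y|<3h$, then $|y'|<4h$, and each of the two terms contributes at most $Ch$.
\end{proof}

Suppose $f(t)$ is weakly continuous in $t$, and is bounded and compactly supported
on compact time intervals. By (A3) the $\varrho_\beta$ are bounded. Thus $E$ is
bounded and continuous, and it is log-Lipschitz in $X$ by Lemma~\ref{lem:field}.
Osgood's criterion and \eqref{power} show that \eqref{char} has a unique flow
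$Z(t,z)$. As in \cite{HPT}, we call $f$ a \emph{solution} if it is transported by
this flow:
\[
f(t)\,\de z=Z(t)_*(f_0\,\de z).
\]
It then satisfies \eqref{VP} in the sense of distributions. Liouville's formula
gives, for almost every $z$,
\begin{equation}\label{liouville}
f(t,Z(t,z))=f_0(z)\exp\Big(-\int_0^t(\theta\cdot\xi)(Z(s,z))\,\de s\Big).
\end{equation}
For a log-Lipschitz field this follows by mollifying $E$, since the flows and their
inverses converge locally uniformly.

Throughout, $f_0$ is a bounded probability density with compact support. We set
\[
\cK(t)=\int|\xi|^2f\,\de z,\qquad
P(t)=\max\big\{2,\ \sup\{|\xi|:\ z\in\supp f(s),\ s\le t\}\big\}.
\]
The function $P$ is continuous and nondecreasing, and \eqref{liouville} yields
\begin{equation}\label{fbound}
\|f(t)\|_\infty\le\|f_0\|_\infty\,e^{\eps tP(t)} .
\end{equation}

\begin{remark}[Entropy]\label{rem:entropy}
The density $f$ is taken relative to $\de z$ on the constraint itself. Hence
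$S=\int f\log f\,\de z$ is finite, and the divergent integral met in \cite{HPT}
does not arise. By \eqref{liouville},
\[
\frac{\de S}{\de t}=-\int(\theta\cdot\xi)f\,\de z,\qquad
\Big|\frac{\de S}{\de t}\Big|\le\eps\sqrt{\cK}.
\]
Thus $S$ is conserved if $\eps=0$. This is the weighted entropy of \cite{TMM}, and
for the ball \eqref{measure} and \eqref{div} give its weight and rate explicitly.
\end{remark}

\section{Trajectories in the self-consistent field}

In Sections~\ref{sec:energy} and \ref{sec:work}, $f$ is a solution on $[0,T]$ with
$0\le\eta\le1/3$ and $f\le A$. Constants depend only on $A$, $P(0)$ and bounds for
the coefficients and constants of Section~\ref{sec:class}. They do not depend on
$T$, on $\eta$, or on the spatial extent of $f_0$.

\subsection{Consequences of energy conservation}\label{sec:energy}

\begin{lemma}[Energy bounds]\label{lem:energy}
The energy
\[
H=\frac{\cK}2+\int Uf\,\de z+\frac\varsigma2\int\varrho\,(G_\eta*\varrho)\,\de X
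\]
is conserved, and $\cK(t)\le C$. If $0\le\tilde\varrho\le\varrho_\beta(t)$, then
\begin{equation}\label{interp}
\sup_X\int\frac{\tilde\varrho(Y)}{|X-Y|^2}\,\de Y
\le C\|\tilde\varrho\|_\infty^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write the last term of $H$ as a double integral over initial states. For $\eta>0$
its derivative is $-\int\sum_\alpha e_\alpha V_\alpha\cdot E\,f\,\de z$, which
cancels the contribution of \eqref{power}. For $\eta=0$, differentiate the same term
with kernel $G_{\eta'}$ along the given flow and let $\eta'\to0$. The fields
converge uniformly by Lemma~\ref{lem:field}.

Let $g_\beta$ be the density of the image of $|\xi|^2f\,\de z$ under $X_\beta$.
Splitting at $|\xi|=L$ and using (A3) gives
$\varrho_\beta\le CL^k+L^{-2}g_\beta$. Optimizing in $L$, we find
$\varrho_\beta^{(k+2)/k}\le Cg_\beta$. Since $(k+2)/k\ge3/2$ and
$\int\varrho_\beta=1$,
\[
\|\varrho_\beta\|_{3/2}\le C(1+\cK)^{2/3}.
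\]
By the Hardy--Littlewood--Sobolev inequality and interpolation, the interaction
energy is at most
\[
C\sum_\beta\|\varrho_\beta\|_{6/5}^2
\le C\sum_\beta\|\varrho_\beta\|_1\|\varrho_\beta\|_{3/2}
\le C(1+\cK)^{2/3}
\]
in absolute value. Conservation of $H$ now bounds $\cK$, and hence
$\|\varrho_\beta\|_{3/2}$. Finally, split the integral in \eqref{interp} at
$|X-Y|=\delta$. It is at most
$C\delta\|\tilde\varrho\|_\infty+C\delta^{-1}\|\tilde\varrho\|_{3/2}$, and we
optimize in $\delta$.
\end{proof}

With $P=P(t)$ we have $\varrho_\beta\le CP^k$, so $|E|\le CP^{k/2}\le CP^2$.
Consequently, up to time $t$, every trajectory issuing from $\supp f_0$ obeys
\begin{equation}\label{accel}
|\dot\xi|\le C_1P^2,\qquad |\dot V_\alpha|\le C_1P^2 .
\end{equation}

\subsection{The work done in close encounters}\label{sec:work}

The pointwise bound on $E$ does not prevent blow-up. The next estimate does.

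\begin{proposition}[Work estimate]\label{prop:work}
Let $X(s)$ and $V(s)$ be the position and velocity of one charge on a trajectory
issuing from $\supp f_0$. Let $I=[t_1,t_2]\subset[0,T]$ and $P=P(t_2)$. Then
\begin{equation}\label{work}
\int_I|V(s)|\,|E(s,X(s))|\,\de s\le C\big(|I|+P^{-1}\big)P^{k/2}\log P .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{kernel} it suffices to bound, for each $\beta$,
\begin{equation}\label{W}
\int_I|V(s)|\int\frac{f(s,z')}{|X(s)-X_\beta(q')|^2}\,\de z'\,\de s .
\end{equation}
We classify the states $z'$ at time $s$ by their speed $|\xi'|\le P$ and by the
relative speed
\[
w=|V(s)-B_\beta(R')\xi'|\le CP .
\]
By (A2) and compactness, the second singular value of $B_\beta$ is bounded below.
So the condition $w\le2b$ confines two orthogonal components of $\xi'$ to intervals
of length $Cb$. For every $q'$ and all $a,b>0$ it follows that
\begin{equation}\label{volume}
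\operatorname{vol}\{\xi':|\xi'|\le2a,\ w\le2b\}\le Ca^{k-2}\min(a,b)^2 .
\end{equation}

\smallskip\noindent\emph{Step 1: very small speeds.}
For fixed $q'$, the velocities with $|\xi'|\le1/P$, or with $|\xi'|\le P$ and
$w\le1/P$, fill a volume at most $CP^{-k}+CP^{k-4}\le C$. By (A3), the density of
their charges in $\RR^3$ is at most $C$. By \eqref{interp}, they contribute at most
$CP|I|$ to \eqref{W}.

\smallskip\noindent\emph{Step 2: one dyadic class.}
The other states fall into the classes
\[
a<|\xi'|\le2a,\qquad b<w\le2b,
\]
where $a$ and $b$ are numbers of the form $2^j/P$, $j\ge0$, not exceeding $CP$. Fix
a class and put
\[
\mu=\min(a,b),\qquad \bar\mu=\max(a,b),\qquad
\Delta=\frac{\mu}{4C_1P^2}\le\frac CP .
\]
Whenever the class is nonempty,
\begin{equation}\label{Vsmall}
|V(s)|\le w+C|\xi'|\le C\bar\mu .
\end{equation}

Let $I'\subset I$ be an interval of length at most $\Delta$. We estimate the
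integral of $f/|X-X_\beta|^2$ over the class and over $I'$, splitting it at a
distance $\delta>0$. By \eqref{volume} and (A3), the part with
$|X-X_\beta|\le\delta$ is at most
\begin{equation}\label{near}
C\Delta\,\delta\,a^{k-2}\mu^2 .
\end{equation}

For the remaining part we integrate along trajectories. Suppose that $z'(s)$
belongs to the class at some time $s_0\in I'$. Put $y(s)=X(s)-X_\beta(q'(s))$ and
$\mathbf n=\dot y(s_0)/|\dot y(s_0)|$. By \eqref{accel} and the choice of $\Delta$,
\[
|\xi'(s)|\ge a/2,\qquad \mathbf n\cdot\dot y(s)\ge b/2\qquad\text{for all }s\in I'.
\]
Apply the first inequality at the left endpoint of $I'$. Since $\cK\le C$, all such
trajectories together have mass at most $Ca^{-2}$. By the second inequality, each
of them satisfies
\[
\int_{I'}\frac{\mathbf 1_{|y|>\delta}}{|y|^2}\,\de s
\le\frac2b\int_\RR\min(\delta^{-2},u^{-2})\,\de u=\frac8{b\delta}.
\]
The remaining part is therefore at most $C/(a^2b\delta)$.

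We add this to \eqref{near} and optimize in $\delta$. The result is
\[
C\Big(\frac{\Delta\,a^{k-4}\mu^2}{b}\Big)^{1/2}
\le C\Delta P\Big(\frac{a^{k-4}\mu}{b}\Big)^{1/2}.
\]
Now use \eqref{Vsmall} and $\mu\bar\mu=ab$. The contribution of the class and of
$I'$ to \eqref{W} is at most $C\Delta P(a^{k-3}\bar\mu)^{1/2}$. The interval $I$ is
a union of at most $1+|I|/\Delta$ intervals $I'$. So the whole class contributes at
most
\[
C\big(|I|+P^{-1}\big)\,P\,(a^{k-3}\bar\mu)^{1/2}.
\]

\smallskip\noindent\emph{Step 3: summation.}
We have $a^{k-3}\le CP^{k-3}$. Each value of $\bar\mu$ occurs for at most $C\log P$
classes, and the sum of $\bar\mu^{1/2}$ over its dyadic values is at most
$CP^{1/2}$. This gives \eqref{work}.
\end{proof}

\begin{corollary}[Growth of the speeds]\label{cor:growth}
On $[0,T]$ one has $P(t)\le\Pi(t)$, where
\begin{equation}\label{Pi}
\Pi(t)=C(1+t)^2\log^2(2+t)\quad(k=3),\qquad
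\Pi(t)=\exp(Ce^{Ct})\quad(k=4).
\end{equation}
\end{corollary}

\begin{proof}
Equations \eqref{power} and \eqref{work} give, for $s\le t$,
\begin{equation}\label{Pineq}
P(t)^2\le P(s)^2+C+C\big(t-s+P(t)^{-1}\big)P(t)^{k/2}\log P(t).
\end{equation}
For $k=3$, take $s=0$. Then $P(t)^{1/2}\le C(1+t)\log P(t)$, which implies the
claim. For $k=4$, let $t_j$ be the first time at which $P=2^j$, if there is one.
For $j$ above a constant $j_0$, inequality \eqref{Pineq} reads
\[
\tfrac34\,4^j\le Cj2^j+Cj4^j(t_j-t_{j-1}),
\]
and so $t_j-t_{j-1}\ge c/j$. Hence $t_j\ge c\log j-C$.
\end{proof}

\subsection{Comparison of two flows}

The next lemma uses the bounded-density hypothesis of Loeper \cite{Lo} and the
unequal weighting of positions and velocities from \cite{LaPi}.

\begin{lemma}[Stability]\label{lem:stab}
Consider two solutions on $[0,T]$ with the same $f_0$, with speeds at most $P$, and
with cut-offs $\eta_1,\eta_2\in[0,\eta]$, where $0<\eta\le1/3$. Their flows satisfy
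\[
\sup_{t\le T}\ \sup_{z\in\supp f_0}|Z_1(t,z)-Z_2(t,z)|
\le\eta\,e^{C\sqrt{\log(1/\eta)}},
\]
where $C$ depends only on the molecule, $T$, $P$ and $\|f_0\|_\infty$.
\end{lemma}

\begin{proof}
By \eqref{fbound} and (A3), all the charge densities and fields are bounded. Put
$L=\log(1/\eta)\ge1$. Let $d_q(t)$ and $d_\xi(t)$ be the largest differences of the
$q$ and $\xi$ components over $\supp f_0$. Apply Lemma~\ref{lem:field} to the two
positions of a charge with initial law $f_0\,\de z$. It shows that the fields felt
by corresponding molecules differ by at most $CL(d_q+\eta)$. Thus, in integrated
form,
\[
\dot d_q\le C(d_q+d_\xi),\qquad \dot d_\xi\le Cd_\xi+CL(d_q+\eta).
\]
Gronwall's inequality bounds $\sqrt L\,(d_q+\eta)+d_\xi$ by
$\sqrt L\,\eta\,e^{Ct\sqrt L}$, and the lemma follows.
\end{proof}

\section{Solutions of the kinetic equation}

\subsection{Existence for all times}

\begin{theorem}[Existence and uniqueness]\label{thm:main}
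Assume {\rm(A1)--(A3)}, and let $\varsigma=\pm1$ and $\eta=0$. Every bounded,
compactly supported probability density $f_0$ has a unique maximal solution of
\eqref{VP}, defined on an interval $[0,T^*)$ with $T^*>0$. It has the following
properties.
\begin{itemize}
\item[\rm(i)] If $\eps=0$, then $T^*=\infty$ and $P(t)\le\Pi(t)$, with $\Pi$ as in
\eqref{Pi}.
\item[\rm(ii)] If $\eps>0$, then $T^*\ge T_\eps$, where
$\eps\,T_\eps\Pi(T_\eps)=1/2$.
\item[\rm(iii)] If $T^*<\infty$, then $\sup_{t<T^*}\|f(t)\|_\infty=\infty$.
\item[\rm(iv)] If $f_0$ is Lipschitz, then $f(t)$ and $E(t)$ are Lipschitz,
uniformly on compact subintervals of $[0,T^*)$.
\end{itemize}
The constants in $\Pi$ depend on the data only through $\|f_0\|_\infty$ and $P(0)$.
\end{theorem}

\begin{proof}
For $\eta>0$ the kernel $\nabla G_\eta$ is bounded and Lipschitz, and by
\eqref{power} speeds grow at most linearly. The usual contraction argument for
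flows \cite{Do} gives a global solution $f^\eta$, with flow $Z^\eta$.

Take $A=e\|f_0\|_\infty$ and let $\Pi$ be the corresponding function in
Corollary~\ref{cor:growth}. Put $T_\eps=\infty$ if $\eps=0$. As long as
$\eps tP(t)\le1$, inequality \eqref{fbound} gives $f^\eta\le A$, and therefore
$P(t)\le\Pi(t)$. For $t\le T_\eps$ this improves the assumption to
$\eps tP(t)\le1/2$. By continuity, $f^\eta\le A$ and $P\le\Pi$ up to time $T_\eps$,
for every $\eta$.

For finite $T\le T_\eps$, Lemma~\ref{lem:stab} shows that $Z^\eta$ converges
uniformly on $[0,T]\times\supp f_0$ to a map $Z$. The measure $Z(t)_*(f_0\,\de z)$
is the weak limit of $f^\eta(t)\,\de z$, so it has a density $f(t)\le A$. The fields
converge uniformly by Lemma~\ref{lem:field}. Passing to the limit in the integral
form of \eqref{char} shows that $f$ is a solution. Uniqueness follows from
Lemma~\ref{lem:stab} with $\eta_1=\eta_2=0$ and $\eta\to0$. This proves (i) and
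(ii).

If $T^*<\infty$ and $f$ is bounded on $[0,T^*)$, then $P$ is bounded by
Corollary~\ref{cor:growth}. The existence time just obtained depends only on these
two bounds, so the solution extends past $T^*$. This proves (iii).

Next fix any $T<T^*$. As long as the speeds of $f^\eta$ exceed those of $f$ on
$[0,T]$ by at most one, Lemma~\ref{lem:stab} applies. For small $\eta$ it keeps the
two flows within distance $1/2$. By continuity, $f^\eta$ and its speeds are bounded
on $[0,T]$ uniformly for small $\eta$, and
\begin{equation}\label{approx}
\sup_{[0,T]\times\supp f_0}|Z^\eta-Z|\le\eta\,e^{C\sqrt{\log(1/\eta)}} .
\end{equation}

To prove (iv), put $\ell(t)=2+\operatorname{Lip}f^\eta(t)$. For $i=1,2$, the
derivative $\partial_i\varrho_\beta$ is the image of $\partial_{x_i}f^\eta$ under
$X_\beta$, so $|\partial_i\varrho|\le C\ell$. Split $\partial_jG$ by a smooth
cut-off at radius $1/\ell$. Let $\partial_i$ act on $\varrho$ in the inner part and
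on the kernel in the outer part. This gives
\[
|\partial_i\partial_j(G*\varrho)|\le C\log\ell,\qquad i=1,2,\quad j=1,2,3 .
\]
The remaining derivative $\partial_3^2(G*\varrho)$ obeys the same bound by Poisson's
equation. No vertical regularity of $\varrho$ is needed, which matters because
$\varrho$ may jump at the faces of the slabs in Lemma~\ref{lem:ball}. Mollification
preserves these bounds, so $|\nabla E|\le C\log\ell$. Estimating the Lipschitz
constant of the backward flow in \eqref{liouville}, we obtain
\[
\log\ell(t)\le C+C\int_0^t\log\ell(s)\,\de s .
\]
Hence $\ell$ and $\nabla E$ are bounded on $[0,T]$ uniformly in $\eta$, and the
bounds pass to the limit.
\end{proof}

Lemma~\ref{lem:ball} and Remark~\ref{rem:entropy} now give the result for rolling
molecules.

\begin{corollary}[Rolling balls]\label{cor:ball}
Consider the charged ball of Section~\ref{sec:ball}, with either sign of the
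interaction and any bounded, compactly supported $f_0$.
\begin{itemize}
\item[\rm(i)] If the ball is balanced or axisymmetric, the kinetic equation has a
unique solution for all $t\ge0$. It conserves energy and entropy, and
\[
|\Omega|\le C(1+t)^2\log^2(2+t)\qquad\text{on }\supp f(t).
\]
\item[\rm(ii)] Every ball has a unique maximal solution. If $0<\eps_0\le1/2$, then
\[
T^*\ge c\,\eps_0^{-1/3}|\log\eps_0|^{-2/3}.
\]
For fixed $U$ and bounds on $\|f_0\|_\infty$ and $P(0)$, the constant $c>0$ is
uniform on compact sets of admissible parameters.
\end{itemize}
\end{corollary}

\subsection{The limit of many molecules}

Let $z_1,\dots,z_N$ solve \eqref{char}, where molecule $i$ feels the field
\[
E_i(X)=-\frac\varsigma N\sum_{j\ne i}\sum_\beta
e_\beta\nabla G_\eta\big(X-X_\beta(q_j)\big),\qquad \eta=N^{-\tau}.
\]
For balls these are the Lagrange--d'Alembert equations of $N$ interacting
molecules, each with its own rolling constraint. As in \cite{HPT}, collisions are
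neglected.

\begin{theorem}[Mean-field limit]\label{thm:mf}
In the setting of Theorem~\ref{thm:main}, let $T<T^*$ and $0<\tau<1/3$. Let the
$z_i(0)$ be independent with law $f_0\,\de z$. There is a constant $C$ such that,
for every $l>0$ and all sufficiently large $N$, with probability at least
$1-N^{-l}$,
\[
\max_i\ \sup_{t\le T}|z_i(t)-Z(t,z_i(0))|\le N^{-\tau}e^{C\sqrt{\log N}} .
\]
In particular, the empirical measure at time $t\le T$ converges weakly in
probability to $f(t)\,\de z$.
\end{theorem}

\begin{proof}
The states $\bar z_i(t)=Z^\eta(t,z_i(0))$ are independent with law $f^\eta(t)\,\de z$.
Their speeds and charge densities are bounded uniformly in $N$. By \eqref{approx}
it is enough to compare $z_i$ with $\bar z_i$.

Put $L=\log(1/\eta)$ and $\omega=(1-3\tau)/2>0$. Fix $i,\alpha,\beta$, write
$y_j=X_\alpha(\bar q_i)-X_\beta(\bar q_j)$, and define
\[
F=\frac1N\sum_{j\ne i}\nabla G_\eta(y_j),\qquad
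Q=\frac1N\sum_{j\ne i}(|y_j|+\eta)^{-3}.
\]
Let $\bar F,\bar Q$ be their conditional means given $\bar z_i$. Then
$\bar Q\le CL$, and $\bar F$ differs from
$(\nabla G_\eta*\varrho^\eta_\beta)(X_\alpha(\bar q_i))$ by at most $C/N$.

We use Rosenthal's inequality \cite{Ro}: for $p\ge2$, a sum of at most $N$
independent centred variables, each bounded by $B$ and of variance at most $v$, has
$L^p$ norm at most $C_p(\sqrt{Nv}+N^{1/p}B)$. For the summands of $F$ we can take
$B=C\eta^{-2}$ and $v=C\eta^{-1}$. For those of $Q$ we can take $B=v=C\eta^{-3}$.
Since $N\eta^3=N^{2\omega}$, for $p\ge1/\omega$ we get
\[
\eta^{-1}\|F-\bar F\|_{L^p}+\|Q-\bar Q\|_{L^p}
\le C_p\big(N^{-\omega}+N^{1/p-2\omega}\big)\le 2C_pN^{-\omega}.
\]
Let
\[
\mathcal R(t)=\frac1{N\eta}
+\max_{i,\alpha,\beta}\big(\eta^{-1}|F-\bar F|+|Q-\bar Q|\big).
\]
Then $\mathbb E\,\mathcal R(t)^p\le C_pN^{1-\omega p}$. By the inequalities of
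H\"older and Markov, with $p$ large, the event
\begin{equation}\label{good}
\int_0^T\mathcal R(t)\,\de t\le N^{-\omega/2}
\end{equation}
has probability at least $1-N^{-l}$.

Assume \eqref{good}, and put $d_q=\max_i|q_i-\bar q_i|$ and
$d_\xi=\max_i|\xi_i-\bar\xi_i|$. Stop at the first time when $d_q=c\eta$ or
$d_\xi=1$, where $c$ is so small that corresponding charges are at most $\eta/4$
apart. By \eqref{kernel},
\[
|\nabla G_\eta(y+h)-\nabla G_\eta(y)|\le C|h|(|y|+\eta)^{-3}
\qquad\text{for }|h|\le\eta/2 .
\]
Before the stopping time we therefore have
\[
\dot d_q\le C(d_q+d_\xi),\qquad
\dot d_\xi\le Cd_\xi+C(L+\mathcal R)d_q+C\eta\mathcal R .
\]
Gronwall's inequality and \eqref{good} give
\[
\sqrt L\,d_q+d_\xi\le C\eta N^{-\omega/2}e^{C\sqrt L}=o(\eta).
\]
For large $N$ the stopping time is not reached, and the estimate follows. The last
assertion is then the law of large numbers for the states $Z(t,z_i(0))$.
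\end{proof}

\section{Collapse without an invariant measure}

\subsection{A molecule with an internal velocity}

Consider a system with coordinates $(x,y,\zeta)\in\RR^3\times\RR^3\times\RR$, the
nonholonomic constraint $\dot y=\zeta\dot x$, and the positive definite kinetic
energy
\[
\tfrac12\big|\dot x-\kappa(\dot y-\zeta\dot x)\big|^2
+\tfrac12|\dot y-\zeta\dot x|^2+\tfrac12\dot\zeta^2,\qquad\kappa\in\RR .
\]
A force $E$ acts on $x$. Put $v=\dot x$ and $u=\dot\zeta$. On the constraint, the
momenta conjugate to $x$ and $y$ are $p_x=(1+\kappa\zeta)v$ and $p_y=-\kappa v$, and
the $\zeta$-derivative of the kinetic energy is $\kappa|v|^2$. The admissible
variations satisfy $\delta y=\zeta\,\delta x$, so $\dot p_x+\zeta\dot p_y=E$. The
variables $y$ and $\zeta$ decouple, leaving
\begin{equation}\label{model}
\dot x=v,\qquad \dot v=E-\kappa uv,\qquad \dot u=\kappa|v|^2 .
\end{equation}
This is \eqref{char} with $d=3$, $\Sigma$ a point, $U=0$, $\xi=(v,u)$, and one unit
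charge at $x$. Conditions (A1)--(A3) hold with $k=4$, and
$\theta\cdot\xi=-3\kappa u$.

Take $\varsigma=-1$. For $\kappa=0$, equation \eqref{VP} is the gravitational
Vlasov--Poisson system with a passive label $u$, and all its solutions are global.

\subsection{Blow-up of spherically symmetric solutions}

\begin{theorem}[Finite-time blow-up]\label{thm:blow}
Let $\kappa\ne0$ and $\varsigma=-1$. Suppose that $f_0$ has negative energy and that
$f_0(Ox,Ov,u)=f_0(x,v,u)$ for all $O\in SO(3)$. Then the maximal solution of the
kinetic equation for \eqref{model} has $T^*<\infty$, and $\|f(t)\|_\infty$ is
unbounded on $[0,T^*)$.
\end{theorem}

Smooth data of this kind exist: take any smooth radial spatial density with compact
support, and make the velocities small. The proof is a virial argument, as in the
relativistic blow-up theorem of Glassey and Schaeffer \cite{GS}. Here the internal
velocity $u$ is used to cancel the kinetic term of the virial identity.

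\begin{proof}
The symmetry persists by uniqueness. Let $\mathsf m(s)$ be the mass in the ball
$|x|\le s$ at the given time, and write $H=-h<0$. By Newton's theorem,
\[
E=-\mathsf m(|x|)\frac{x}{|x|^3},\qquad
W:=\int\frac{\mathsf m(|x|)}{|x|}\,\varrho\,\de x=\frac\cK2+h .
\]
The region $|x|>1/h$ contributes at most $h\int_0^1\mathsf m\,\de\mathsf m=h/2$ to
$W$.

Choose a smooth, radial, nondecreasing function $\psi$ that equals $|x|^2/2$ for
$|x|\le1/h$ and is constant for $|x|\ge2/h$. Then
\begin{equation}\label{virialforce}
-\int\nabla\psi\cdot E\,\varrho\,\de x\ge W-\frac h2=\frac{\cK+h}2 .
\end{equation}
Since $\kappa\ne0$, we can choose $c_0\in\RR$ with
$\kappa c_0\ge\|\nabla^2\psi\|_\infty+\kappa^2\|\psi\|_\infty$. Define
\[
\Phi=(c_0-\kappa\psi)u-\nabla\psi\cdot v,\qquad Y(t)=\int\Phi f\,\de z .
\]
Along \eqref{model} the two terms containing $u\,\nabla\psi\cdot v$ cancel, and
\[
\dot\Phi=(\kappa c_0-\kappa^2\psi)|v|^2-v\cdot\nabla^2\psi\,v-\nabla\psi\cdot E
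\ge-\nabla\psi\cdot E .
\]
Moreover $|\Phi|\le C_2|\xi|$, so $Y^2\le C_2^2\cK$. With \eqref{virialforce} this
gives
\[
\dot Y\ge\frac12\Big(\frac{Y^2}{C_2^2}+h\Big).
\]
No finite function satisfies this inequality on an interval longer than
$2\pi C_2/\sqrt h$. Hence $T^*<\infty$, and Theorem~\ref{thm:main}(iii) gives the
last assertion.
\end{proof}

\section{Conclusions}

The concentrated solutions proposed in \cite{HPT} exist, are unique, and describe
the limit of many rolling molecules, even for the Coulomb force. For balanced and
axisymmetric balls these statements hold for all times, and an entropy is
conserved. By \cite{FGM}, these are all the balls whose reduced equations have a
smooth invariant measure.

In the class (A1)--(A3), a singularity can form only through unbounded compression
of phase space. Curved trajectories and restricted directions of motion do not
suffice. Theorem~\ref{thm:blow} shows that such compression does occur, although the
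constraint does no work.

Two questions remain for the ball. For unbalanced asymmetric balls we have only a
lower bound on the lifespan, and we do not know whether it can be finite. A point
charge exactly at the geometric centre is also not covered, since its density is
confined to a plane and (A3) fails.

\appendix
\section{Proof of Proposition \ref{prop:div}}\label{app}

Write $\sigma=\sigma_0$, $\mathbb A=\KK^{-1}$ and
$c=\sigma\times\gamma=\chi_0\times\gamma$. Then
\[
\dot\sigma=r\gamma\times\Omega,\qquad \sigma\cdot\dot\sigma=r\,c\cdot\Omega .
\]
We first compute the divergence with respect to $\de x\,\de R\,\de M$. The equation
for $x$ and the torque contribute nothing. Nor does $M\times\mathbb AM$, because
$\mathbb A$ is symmetric. The remaining term in $\dot M$ gives
\begin{equation}\label{a1}
\operatorname{div}_M\big(mr(c\cdot\Omega)\Omega\big)
=mr\,\Omega\cdot\big(\mathbb Ac+(\tr\mathbb A)c\big).
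\end{equation}

Let $L_i$ be the left-invariant vector fields on $SO(3)$ associated with the
standard basis $\mathbf e_i$. They preserve $\de R$, and
$L_i\sigma=w_i:=r\gamma\times\mathbf e_i$. At fixed $M$,
\[
L_i\Omega=-\mathbb A(L_i\KK)\Omega,\qquad
L_i\KK=m\big(2(\sigma\cdot w_i)\,\mathrm{Id}-w_i\sigma^T-\sigma w_i^T\big).
\]
We have $\sigma\cdot w_i=rc_i$, $\sum_i\mathbf e_i\cdot\mathbb Aw_i=0$ and
$\sum_i(\mathbb A\sigma)_iw_i=r\gamma\times\mathbb A\sigma$. Therefore
\begin{equation}\label{a2}
\sum_iL_i\Omega_i
=mr\,\Omega\cdot\big(\gamma\times\mathbb A\sigma-2\mathbb Ac\big).
\end{equation}

The measure $\de z$ has density $D^{1/2}(\det\KK)^{-1/2}$ with respect to
$\de x\,\de R\,\de M$. We must add the logarithmic derivative of this density along
the flow. Its two parts are
\begin{align}
-\frac12\frac{\de}{\de t}\log\det\KK
&=-m\big((\sigma\cdot\dot\sigma)\tr\mathbb A-\dot\sigma\cdot\mathbb A\sigma\big)
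=-mr\,\Omega\cdot\big((\tr\mathbb A)c+\gamma\times\mathbb A\sigma\big),\label{a3}\\
\frac12\frac{\de}{\de t}\log D&=\frac{mr}{D}\,\Omega\cdot c .\label{a4}
\end{align}
The sum of \eqref{a1}--\eqref{a4} is
\[
mr\,\Omega\cdot\Big(\frac cD-\mathbb Ac\Big)
=\frac{mr}D\,\Omega\cdot\mathbb A(\KK-D)c .
\]
Since $c\perp\sigma$, we have $(\KK-D)c=(J-\lambda)c$. This proves \eqref{div}.
\hfill$\square$

\begin{thebibliography}{99}\small

\bibitem{Bloch} A.~M. Bloch, \emph{Nonholonomic Mechanics and Control}, Springer,
2003.

\bibitem{KiPu} B.~Kim and V.~Putkaradze, Ordered and disordered dynamics in
monolayers of rolling particles, \emph{Phys. Rev. Lett.} 105 (2010), 244302.

\bibitem{HPT} D.~D. Holm, V.~Putkaradze and C.~Tronci, Collisionless kinetic theory
of rolling molecules, \emph{Kinet. Relat. Models} 6 (2013), 429--458;
arXiv:1109.6365.

\bibitem{FGM} Yu.~N. Fedorov, L.~C. Garc\'ia-Naranjo and J.~C. Marrero,
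Unimodularity and preservation of volumes in nonholonomic mechanics,
\emph{J. Nonlinear Sci.} 25 (2015), 203--246; arXiv:1304.1788.

\bibitem{PS} S.~Plunder and B.~Simeon, The mean-field limit for particle systems
with uniform full-rank constraints, arXiv:2203.07249.

\bibitem{JBR} E.~A. Jagla, A.~M. Bloch and A.~G. Rojo, Nonholonomic constraints at
finite temperature, arXiv:2603.14424.

\bibitem{Napoli} G.~Napoli, Nonholonomic collective flows: velocity--orientation
locking in a continuum with microstructure, arXiv:2608.28380.

\bibitem{Pf} K.~Pfaffelmoser, Global classical solutions of the Vlasov--Poisson
system in three dimensions for general initial data, \emph{J. Differential
Equations} 95 (1992), 281--303.

\bibitem{LP} P.-L. Lions and B.~Perthame, Propagation of moments and regularity for
the 3-dimensional Vlasov--Poisson system, \emph{Invent. Math.} 105 (1991),
415--430.

\bibitem{Sch} J.~Schaeffer, Global existence of smooth solutions to the
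Vlasov--Poisson system in three dimensions, \emph{Comm. Partial Differential
Equations} 16 (1991), 1313--1335.

\bibitem{BR} J.~Batt and G.~Rein, Global classical solutions of the periodic
Vlasov--Poisson system in three dimensions, \emph{C. R. Acad. Sci. Paris S\'er. I}
313 (1991), 411--416.

\bibitem{HV} H.~J. Hwang and J.~J.~L. Vel\'azquez, Global existence for the
Vlasov--Poisson system in bounded domains, \emph{Arch. Ration. Mech. Anal.} 195
(2010), 763--796.

\bibitem{Kat} E.~Katriadakis, Global well-posedness for the four-dimensional
repulsive Vlasov--Poisson system and for Vlasov--Riesz equations,
arXiv:2609.09512.

\bibitem{CY} S.-H. Choi and S.-B. Yun, One-dimensional diatomic Vlasov--Poisson
system with oscillatory molecular bonds, arXiv:1909.12363.

\bibitem{LaPi} D.~Lazarovici and P.~Pickl, A mean field limit for the
Vlasov--Poisson system, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1201--1231.

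\bibitem{DJ} M.~Duerinckx and P.-E. Jabin, A duality method for mean-field limits
with singular interactions: the 2D Vlasov--Poisson equation and fluctuations,
arXiv:2608.04104.

\bibitem{Coul} The mean-field limit for the three-dimensional Coulomb system with
independent initial data, preprint, arXiv:2612.42283.

\bibitem{BM} A.~V. Borisov and I.~S. Mamaev, The rolling motion of a rigid body on
a plane and a sphere. Hierarchy of dynamics, \emph{Regul. Chaotic Dyn.} 7 (2002),
177--200.

\bibitem{TMM} M.~E. Tuckerman, C.~J. Mundy and G.~J. Martyna, On the classical
statistical mechanics of non-Hamiltonian systems, \emph{Europhys. Lett.} 45 (1999),
149--155.

\bibitem{Lo} G.~Loeper, Uniqueness of the solution to the Vlasov--Poisson system
with bounded density, \emph{J. Math. Pures Appl.} 86 (2006), 68--79.

\bibitem{Do} R.~L. Dobrushin, Vlasov equations, \emph{Funct. Anal. Appl.} 13
(1979), 115--123.

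\bibitem{Ro} H.~P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by
sequences of independent random variables, \emph{Israel J. Math.} 8 (1970),
273--303.

\bibitem{GS} R.~T. Glassey and J.~Schaeffer, On symmetric solutions of the
relativistic Vlasov--Poisson system, \emph{Comm. Math. Phys.} 101 (1985),
459--473.

\end{thebibliography}

\end{document}
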